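\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ainf}{\mathbf{A}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Cp}{\mathbf{C}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
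\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frD}{\mathfrak{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\hat}{\widehat}

\title{Logarithmic differentials and $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic whose residue field has a finite $p$-basis, and let $L/K$ be an infinitely ramified $p$-adic Lie extension of any dimension. We show that $L$ is dense in $(\mathbf{B}_{\mathrm{dR}}^+/(\ker\theta)^2)^{G_L}$ if and only if no nonzero linear combination of the Sen operators of $L/K$ is rational over $\mathbf{Q}_p$. In all cases, we determine which elements of $\ker\theta$ are limits of elements of $L$. The proof writes the Sen operators as limits of logarithmic differentials, and then uses the Cartier operator on an ultraproduct of the layers of $L$.
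\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In this note, a $p$-adic field is a complete discretely valued field $K$ of characteristic $0$, with residue field $k$ of characteristic $p$, such that $[k:k^p]=p^d$ is finite. Let $\Cp$ be the completion of $\Kbar$, and write $G_L = \Gal(\Kbar/L)$ if $K \subset L \subset \Kbar$. Let $\bdr^+$ be the ring of periods of $K$, as in \cite{O09}. It is a topological $\Kbar$-algebra, with a map $\theta : \bdr^+ \to \Cp$ whose kernel $I$ has $d+1$ generators. Let $\BB_n = \bdr^+/I^n$ and $\EE = I/I^2$.

Which algebraic extensions $L/K$ are dense in $\BB_n^{G_L}$? This problem was studied by Iovita and Zaharescu \cite{IZ99} when $k$ is perfect, and by Ohkubo \cite{O09} in general. Density holds when $n=1$ (Ax, Sen and Tate), and when $L=\Kbar$ (see \cite{C12} and \cite{O09}). The criteria of \cite{IZ99} and \cite{O09} translate the problem into the surjectivity of certain derivations, the first of which is $d : \OO_L \to \Omega_{\OO_L/\OO_K}$. Berger \cite{B23} proved that density fails for $n=2$ if $k$ is perfect and $L/K$ is an infinitely ramified Lie extension of dimension $1$.

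We solve the problem for $n=2$, for all $K$ and all infinitely ramified $p$-adic Lie extensions. Let $L/K$ be Galois, with group a $p$-adic Lie group $G$ whose inertia subgroup is infinite, and let $\frg$ be the Lie algebra of $G$. Brinon's generalization of Sen theory gives operators $\Theta_0,\dots,\Theta_d \in \Cp \otimes \frg$. Let $\frs$ be their $\Cp$-linear span, and let $\frh = \frg \cap \frs$.

\begin{enonce*}{Theorem A}
The following are equivalent.
\begin{enumerate}
\item The field $L$ is dense in $\BB_2^{G_L}$.
\item The cokernel of $d : \OO_L \to \Omega_{\OO_L/\OO_K}$ is killed by a power of $p$.
\item We have $\frh = 0$.
\end{enumerate}
\end{enonce*}

This follows from a more precise statement. The space $\EE$ has a standard basis $u_0,\dots,u_d$. If $e$ is a linear form on $\Cp \otimes \frg$, let $\vartheta(e) = \sum_j e(\Theta_j) u_j$. Let $\EE_0$ be the image of $\vartheta$, and let $\EE_1$ be the image of the forms that vanish on $\frh$. Finally, let $\NN$ be the intersection of $\EE$ with the closure of $L$ in $\BB_2$.

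\begin{enonce*}{Theorem B}
We have $\EE^{G_L} = \EE_0^{G_L}$ and $\NN = \EE_1^{G_L}$. These $\hat{L}$-vector spaces are of dimension $\dim \frs$ and $\dim \frs - \dim \frh$ respectively.
\end{enonce*}

For Kummer extensions, the criterion is elementary.

\begin{enonce*}{Theorem C}
Let $L = K(\mu_{p^\infty}, y_1^{1/p^\infty},\dots,y_r^{1/p^\infty})$ with $y_i \in K^\times$. Then $L$ fails to be dense in $\BB_2^{G_L}$ exactly when the inertia subgroup of $G$ has dimension $1$, or there is a continuous derivation $\xi : K \to \Cp$ such that the $\xi(y_i)/y_i$ all lie in $\Qp$ and are not all zero.
\end{enonce*}

For instance, let $K$ be the completion of $\Qp(t)$ for the Gauss norm. Starting from $K(\mu_{p^\infty})$, adjoin the $p$-power roots of $p$, then those of $t$, then those of $1+t$. Density fails for the first of these four fields, holds for the second, fails for the third, and holds for the fourth. We do not treat the rings $\BB_n$ for $n \geq 3$.

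The proof has three steps. We first show that $\vartheta(e)$ is a limit of rescaled logarithmic differentials of Kummer generators of the layers of $L$. We then use this to describe the K\"ahler differentials of these layers, up to a bounded error. Finally, we pass to an ultraproduct of the layers. There, the linear combinations of logarithmic forms that are limits of exact forms make up a space that is defined over $\Qp$, and this accounts for the rationality condition in theorem A.

The link between $\EE$, differentials and Kummer cocycles goes back to Fontaine \cite{F82} and Hyodo \cite{H86}, and its link with Sen operators is due to He \cite{H22}. The estimates of \S\ref{lattsec} are close in spirit to He's perfectoidness criterion \cite{H24} and to the results of Qiu and Yu \cite{QY26} on curves. The obstruction to density comes from Tate's normalized traces \cite{T67}, as it does in \cite{B23}, and we use the main result of \cite{B23} when the inertia subgroup has dimension $1$.

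\section{Kummer cocycles and K\"ahler differentials}
\label{kumsec}

Let $v$ be the valuation such that $v(p)=1$. We use the Ax-Sen-Tate theorem in the following form \cite{A70}. If $F$ is a henselian valued field of rank $1$ and mixed characteristic, and if $x$ is an element of the completion of $\overline{F}$ with $v(gx-x) \geq a$ for all $g \in G_F$, then there is $y \in F$ such that $v(x-y) \geq a-2$.

Let $\Ainf$ be the image of $W(\OO_{\Cp}^\flat)$ in $\BB_2$, and let $\Lambda_0 = \Ainf \cap \EE$. If $x \in \OO_{\Kbar}$, then $\tilde{x}$ denotes any element of $\Ainf$ such that $\theta(\tilde{x})=x$. If $F/K$ is finite, let $A_F$ be the closure of $\OO_F \cdot \Ainf$, and let $\Lambda_F = A_F \cap \EE$.

If $y \in \Kbar^\times$, choose a compatible system $y^\flat$ of $p$-power roots of $y$, and let $\ell(y) = y/[y^\flat]-1 \in \EE$. Let $\varepsilon$ be a compatible system of primitive $p^n$-th roots of unity, and let $s_0=1$ with $s_0^\flat = \varepsilon$. Let $s_1,\dots,s_d \in \OO_K^\times$ lift a $p$-basis of $k$, and let $u_j = \ell(s_j)$. We have $\Lambda_0 \subset p^{-1} \OO_{\Cp} u_0$. Modulo $\Zp u_0$, the map $\ell$ is a homomorphism that does not depend on the choices of roots. If $g \in G_K$ fixes $y$, write $g(y^\flat) = \varepsilon^{\kappa_y(g)} y^\flat$, so that
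\begin{equation}
\label{galell}
g(\ell(y)) = \ell(y) + \kappa_y(g) u_0.
\end{equation}
Let $\kappa_j = \kappa_{s_j}$. In particular $\kappa_0 = \chi-1$, where $\chi$ is the cyclotomic character.

\begin{prop}
\label{recall}
Let $F'/F/K$ be finite extensions.
\begin{enumerate}
\item The $u_j$ are a basis of $\EE$, and $\BB_2 = \Ainf[1/p] \oplus \Cp u_1 \oplus \cdots \oplus \Cp u_d$.
\item The Banach algebra $\BB_2$ is the same for $F$ and for $K$, and $A_F$ is open and bounded. The $\OO_{\Cp}$-module $\Lambda_F$ is free of rank $d+1$. It is generated by $\Lambda_0$ and the $x - \tilde{x}$ with $x \in \OO_F$.
\item The map $dx \mapsto x - \tilde{x}$ identifies $\Omega_{\OO_{\Kbar}/\OO_F}$ with $\EE/\Lambda_F$, and $\OO_{\Cp} \otimes \Omega_{\OO_{F'}/\OO_F}$ with $\Lambda_{F'}/\Lambda_F$.
\end{enumerate}
\end{prop}

\begin{proof}
See \S\S 1--2 of \cite{O09}.
\end{proof}

Since $\OO_{F'}$ is a complete intersection over $\OO_F$, the different $\frD_{F'/F}$ is the Fitting ideal of $\Omega_{\OO_{F'}/\OO_F}$. Hence $v(\frD_{F'/F})$ is the length of $\Lambda_{F'}/\Lambda_F$, that is, the sum of the valuations of its elementary divisors. The definition of the different also gives
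\begin{equation}
\label{trdiff}
v(\frD_{F'/F}) - 1 \leq v(\Tr_{F'/F} \OO_{F'}) \leq v(\frD_{F'/F}), \quad \text{so that} \quad v(\frD_{F'/F}) \leq v([F':F])+1.
\end{equation}

A continuous derivation $\xi : K \to \Cp$ is determined by $\xi(s_1),\dots,\xi(s_d)$, and these values are arbitrary. It extends to a continuous derivation $\xi : \BB_2 \to \Cp$ that kills $\Ainf$. We have $\xi(\ell(y)) = \xi(y)/y$ and $\xi(\Lambda_F) = \OO_{\Cp} \cdot \xi(\OO_F)$. Every linear form on $\EE/\Cp u_0$ arises in this way. Since $G_K$ fixes $u_1,\dots,u_d$ modulo $\Cp u_0$, a $G_K$-stable subspace of $\EE$ that contains $u_0$ is cut out by derivations $K \to K$.

A \emph{chart} of $F$ is a family $t_0,\dots,t_d \in \OO_F^\times$ such that $t_0-1$ is a uniformizer and $t_1,\dots,t_d$ lift a $p$-basis of the residue field. For all $N \geq 1$, the ring $\OO_F/p$ is generated by the $t_j$ and the $p^N$-th powers. Every $x \in \OO_F$ therefore satisfies a congruence
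\begin{equation}
\label{expand}
x \equiv \sum_{0 \leq i < N} \ \sum_{0 \leq a_j < p^N} p^i \, t^a \, x_{i,a}^{p^N} \bmod{p^N}, \qquad x_{i,a} \in \OO_F.
\end{equation}

\begin{lemm}
\label{coord}
Let $t_0,\dots,t_d$ be a chart of $F$.
\begin{enumerate}
\item If $x \in \OO_F$, then $x - \tilde{x} \in \sum_j \OO_F \ell(t_j) + \Lambda_0$.
\item If $y \in F^\times$, then $\ell(y) = \sum_j b_j \ell(t_j) + z u_0$ with $b_j \in p^{-1} \OO_F$ and $z \in p^{-2} \OO_{\Cp}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $D : x \mapsto x - \tilde{x}$ is a derivation from $\OO_F$ to the $p$-adically separated module $\Lambda_F/\Lambda_0$, and $D t_j = t_j \ell(t_j)$. By \eqref{expand}, we have $D(\OO_F) \subset \sum_j \OO_F D t_j + p \OO_F \cdot D(\OO_F)$. Iterating gives (1). For (2), we can assume that $y$ is a unit or a uniformizer, and apply (1) to $y \ell(y) = y - [y^\flat]$.
\end{proof}

\begin{prop}
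\label{htinj}
Assume that $\mu_{p^m} \subset F$. Take $y_i \in F^\times$, $c_i \in \OO_F$ and $w \in \Cp$ such that $\sum_i c_i \kappa_{y_i}(g) \equiv gw-w \bmod{p^m}$ for all $g \in G_F$. Then $\sum_i c_i \ell(y_i) \in p^{m-4} \Lambda_F$.
\end{prop}

\begin{proof}
Write $\sum_i c_i \ell(y_i) = \sum_j b_j \ell(t_j) + z u_0$ as in lemma \ref{coord}. Since $u_0 = p^m \ell(\zeta_{p^m}) \in p^m \Lambda_F$, it is enough to show that $v(b_j) \geq m-4$. By \eqref{galell},
\[ \sum_j b_j \kappa_{t_j}(g) \equiv (g-1)(w-z) \bmod{p^{m-2}} \qquad \text{for all } g \in G_F. \]
Let $F' = F(t_0^{1/p^m},\dots,t_d^{1/p^m})$. The root of $t_0$ gives a totally ramified extension of degree $p^m$, and the other roots give a residue extension of degree $p^{md}$. Hence $\Gal(F'/F) = (\ZZ/p^m)^{d+1}$, and the $t^{a/p^m}$ with $0 \leq a_j < p^m$ are a basis of $\OO_{F'}$ over $\OO_F$.

By Ax-Sen-Tate, $w-z \equiv w' \bmod{p^{m-4}}$ for some $w' \in F'$. The coefficient of $1$ in $(g-1)w'$ is zero, so that $\sum_j b_j \kappa_{t_j}(g) \equiv 0 \bmod{p^{m-4}}$. The $\kappa_{t_j}(g)$ take arbitrary values modulo $p^m$, and the claim follows.
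\end{proof}

\section{Sen operators}
\label{sensec}

Choose a representation $\rho : G_K \to \GL_h(\Zp)$ with kernel $G_L$, and view $\frg$ inside $\Mat_h(\Qp)$. Let $L_n$ be the field cut out by $\rho \bmod p^n$, and let $K_n = K(\mu_{p^n},s_1^{1/p^n},\dots,s_d^{1/p^n})$. From now on, $c$ denotes a nonnegative integer that depends only on $\rho$ and our fixed choices. Its value may change from line to line.

\begin{theo}
\label{sen}
There exist $n_0 \geq 0$, $P \in \GL_h(\Cp)$ and $S_0,\dots,S_d \in \Mat_h(K_{n_0})$ such that
\begin{equation}
\label{senform}
P^{-1} \rho(g) g(P) = \exp \Big( \sum_{j \geq 1} \kappa_j(g) S_j \Big) \exp( \log \chi(g) \, S_0) \qquad \text{for all } g \in G_{K_{n_0}}.
\end{equation}
The matrices $S_1,\dots,S_d$ are nilpotent and commute, and $[S_0,S_j]=S_j$ for $j \geq 1$.

The operators $\Theta_j = P S_j P^{-1}$ are functorial in $\rho$. The Lie algebra of the inertia subgroup of $G$ is the smallest subspace of $\Mat_h(\Qp)$ whose $\Cp$-span contains them.
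\end{theo}

\begin{proof}
See \cite{Br03}, and theorem 3.1 of \cite{O13} for the last assertion.
\end{proof}

Applying this to direct sums shows that the $\Theta_j \in \Cp \otimes \frg$ do not depend on $\rho$, and that they map to the Sen operators of any Galois subextension of $L/K$.

\begin{lemm}
\label{upper}
We have $\Lambda_{L_n K_n} \subset p^{-n-c} \Lambda_K$ for all $n \geq 0$.
\end{lemm}

\begin{proof}
If $a \in \ZZ^d$, let $K^a$ be the completion of the field generated over $K$ by the systems of roots $\varepsilon^{a_j} s_j^\flat$ for $j \geq 1$. This is a $p$-adic field with perfect residue field. By functoriality, we get a linear map $\sigma_a : \EE \to \Cp u_0$ that fixes $u_0$ and sends $\Lambda_F$ into $\Lambda_{F K^a}$. It kills $u_j + a_j u_0$, whose image lies in $p^i \Lambda_{K^a}$ for all $i$. The $\sigma_a$, where $a$ is $0$ or a standard basis vector, are therefore a system of coordinates on $\EE$.

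The field $L_n K_n$ is cut out by the reduction modulo $p^n$ of a fixed representation of $G_K$. By Sen's comparison of the ramification and Lie filtrations \cite{S72}, the different of $L_n K_n K^a/K^a$ has valuation at most $n+c$. Hence $\Lambda_{L_n K_n K^a} \subset p^{-n-c} \Lambda_{K^a}$.
\end{proof}

Let $e : \Mat_h(\Zp) \to \Zp$ be a linear form, and take $1 \leq m \leq n$. By Kummer theory, there exists $y \in L_n(\mu_{p^m})^\times$ such that
\[ \kappa_y(g) \equiv p^{-n} e(\rho(g)-1) \bmod{p^m} \qquad \text{for all } g \in G_{L_n(\mu_{p^m})}. \]
We call $y$ a \emph{Kummer element} of type $(e,n,m)$. Note that $y^{1/p^m} \in L_{n+m}(\mu_{p^m})$.

\begin{prop}
\label{compar}
If $y$ is a Kummer element of type $(e,n,m)$, then $p^n \ell(y) \equiv \vartheta(e) \bmod{p^{m-c} \Lambda_K}$.
\end{prop}

\begin{proof}
Both sides are bounded by lemmas \ref{coord} and \ref{upper}, so we can assume that $m$ is large. Let $F = L_n K_n$ and take $g \in G_F$. The right side of \eqref{senform} is congruent to $1 + \sum_{j \geq 0} \kappa_j(g) S_j$ modulo $p^{2n-c}$. In particular $g(P) \equiv P \bmod{p^{n-c}}$, and by Ax-Sen-Tate, $P = (1+Y) P_0$ with $P_0 \in \GL_h(F)$ and $v(Y) \geq n-c$.

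The matrices $\Theta'_j = P_0 S_j P_0^{-1}$ have entries in $F$, and $\Theta'_j \equiv \Theta_j \bmod{p^{n-c}}$. Formula \eqref{senform} gives
\[ \rho(g) \equiv 1 + \sum_{j \geq 0} \kappa_j(g) \Theta'_j + Y - g(Y) \bmod{p^{2n-c}}. \]
The cocycle $p^{-n} \kappa_j$ is the Kummer cocycle of $s_j^{1/p^n} \in F$, and $\ell(s_j^{1/p^n}) = p^{-n} u_j$. After clearing a bounded denominator, prop \ref{htinj} shows that $\ell(y) - p^{-n} \sum_j e(\Theta'_j) u_j \in p^{m-c} \Lambda_F$. We conclude with lemma \ref{upper}.
\end{proof}

\begin{coro}
\label{equiv}
If $g \in G_K$, then $g(\vartheta(e)) = \chi(g) \cdot \vartheta(e \circ \Ad \rho(g)^{-1})$.
\end{coro}

\begin{proof}
If $y$ is a Kummer element for $e$, then $g(y)$ is one for $\chi(g) \cdot e \circ \Ad \rho(g)^{-1}$. Now let $m \to +\infty$ in prop \ref{compar}.
\end{proof}

Let $\frs'$ be the span of $\Theta_1,\dots,\Theta_d$, and let $\fra = \frg \cap \frs'$. If $\xi$ is a continuous derivation, let $\Theta_\xi = \sum_{j \geq 1} \xi(u_j) \Theta_j \in \frs'$, so that $\xi(\vartheta(e)) = e(\Theta_\xi)$.

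\begin{lemm}
\label{struct}
The subspaces $\frh$ and $\fra$ are stable under $\Ad(G)$. We have $\Theta_0 \notin \frs'$, and either $\frh = \fra$ or $\Cp \otimes \frh = \frs$. Moreover, $\frh \neq 0$ if and only if $\fra \neq 0$ or the inertia subgroup has dimension $1$.
\end{lemm}

\begin{proof}
By coro \ref{equiv}, the space $\frs = (\ker \vartheta)^\perp$ is stable under the diagonal action of $G_K$ on $\Cp \otimes \frg$, and so is $\frs' = [\frs,\frs]$. This gives the first claim. If $\Theta_0 \in \frs'$, then the bracket relations give $\frs=0$, which is excluded since the inertia subgroup is infinite.

If $X \in \frh \setminus \fra$, the ideal $\Cp \otimes \frh$ contains $X$ and $[X,\frs'] = \frs'$, so it is equal to $\frs$. In that case $\frh$ is the Lie algebra of the inertia subgroup, and $\fra = [\frh,\frh]$ has codimension $1$ in it. The last claim now follows from theorem \ref{sen}.
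\end{proof}

\section{The lattices $\Lambda_{L_n}$}
\label{lattsec}

Let $L' = L(\mu_{p^\infty})$. We first show that $L'$ has bounded ramification in the directions in which the Sen operators vanish.

\begin{prop}
\label{bounded}
Let $\xi : K \to K$ be a continuous derivation such that $\Theta_\xi = 0$. There exists $r$ such that $v(\xi(x)) \geq v(x)-r$ for all $x \in L'$.
\end{prop}

\begin{proof}
Consider the ring homomorphism $\iota : \Kbar \to \Kbar [\![ z ]\!]$ given by $\iota(x) = \sum_i \xi^i(x) z^i/i!$. It fixes the roots of unity. If $r \in \mathbf{Q}$, we say that a field is $r$-convergent if the images of its elements converge on the disk $v(z) \geq r$. Let $v_r$ be the Gauss valuation of this disk.

The derivation $\xi$ is bounded on each finite extension of $K$. For $r \gg 0$, such an extension is therefore $r$-convergent, and $v_r \circ \iota = v$ on it. We only consider those $r$ for which this holds for $K$. Since $v$ extends uniquely, we then have $v_r \circ \iota = v$ on every $r$-convergent extension of $K$. It is thus enough to show that $L$ is $r$-convergent for some $r$. This follows by iteration from the claim below, since the successive increases of $r$ have a finite sum.

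\emph{Claim.} For $n$ larger than a constant that does not depend on $r$, if $L_n K_{n_0}$ is $r$-convergent, then $L_{n+m} K_{n_0}$ is $(r+1/n)$-convergent, where $m = \lfloor n/2 \rfloor$.

Let $E$ run through the finite extensions of $L_n K_{n_0}(\mu_{p^n})$ that contain a fixed element $\varpi$ of valuation $r$. The completion $\HH_E$ of $E(z)$ for $v_r$ is a $p$-adic field, and a chart of $E$ together with $z/\varpi$ is a chart of $\HH_E$. Let $\HH$ be the union of the $\HH_E$. Extend $\iota : L_n K_{n_0}(\mu_{p^\infty}) \to \HH$ to an isometric embedding $\iota'$ of $\Cp$ into the completion of $\overline{\HH}$. This gives a map $G_{\HH} \to G_{L_n K_{n_0}(\mu_{p^\infty})}$.

Apply lemma \ref{coord} and \eqref{galell} to $\iota(s_j) \in \HH_E$, for $j \geq 1$. The group $G_{\HH}$ fixes all the roots of the chart of $E$, so that
\[ \kappa_j(g) = b_j \kappa_{z/\varpi}(g) + g(z_j) - z_j \qquad \text{for all } g \in G_{\HH}, \]
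with $v(z_j) \geq -2$. Applying the derivation $z \partial_z$ to the identity of lemma \ref{coord} shows that $b_j = z \cdot \iota(\xi(s_j)/s_j)$. The hypothesis $\Theta_\xi=0$ therefore gives $\sum_j b_j \iota(S_j) = 0$. By \eqref{senform}, we get
\[ \rho(g) = Q \cdot g(Q)^{-1} \quad \text{for } g \in G_{\HH}, \qquad \text{where } Q = \iota'(P) \exp \Big( - \sum_{j \geq 1} z_j \iota(S_j) \Big). \]
The entries of $Q^{\pm 1}$ are bounded independently of $r$ and $n$. As $\rho(g) \equiv 1 \bmod{p^n}$, Ax-Sen-Tate gives $Q = (1+Y) Q_0$ with $Q_0 \in \GL_h(\HH)$ and $v(Y) \geq n-c$. Hence $\rho(g) \equiv 1 + Y - g(Y) \bmod{p^{2n-c}}$.

Let $y$ be a Kummer element of type $(e,n,n)$. We have shown that $\kappa_{\iota(y)}$ is congruent to a coboundary modulo $p^{n-c}$ on $G_{\HH}$. By compactness, the same holds on $G_{\HH_E}$ for some $E$. By prop \ref{htinj}, $\ell(\iota(y)) \in p^{n-c} \Lambda_{\HH_E}$, so that $v_r(z \partial_z \iota(y)/\iota(y)) \geq n-c$. This means that
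\[ \log(\iota(y)/y) = \sum_{i \geq 1} a_i z^i/i \qquad \text{with } v(a_i) + ri \geq n-c. \]
We have $i/n - v(i) \geq -\log_p n$. On the disk $v(z) \geq r+1/n$, the series therefore has valuation at least $n-c-\log_p n$, which is $\geq m+2$ if $n$ is large. Hence $\iota(y^{1/p^m}) = y^{1/p^m} \exp(p^{-m} \log(\iota(y)/y))$ converges on that disk. As $e$ varies, the $y^{1/p^m}$ generate $L_{n+m}(\mu_{p^n})$ over $L_n(\mu_{p^n})$. This proves the claim.
\end{proof}

Let $\Sigma_n = \Lambda_K + p^{-n} (\Lambda_K \cap \EE_0)$.

\begin{theo}
\label{lattice}
If $0 \leq m \leq n$, then $p^c \Sigma_n \subset \Lambda_{L_n(\mu_{p^m})} \subset p^{-c} \Sigma_n$. If $y$ is a Kummer element of type $(e,n,m)$, then $\ell(y) \equiv p^{-n} \vartheta(e) \bmod{p^{m-c} \Sigma_n}$.
\end{theo}

\begin{proof}
The space $\EE_0$ is stable under $G_K$ by coro \ref{equiv}, and contains $u_0$ by lemma \ref{struct}. It is therefore cut out by finitely many derivations $\xi_i : K \to K$. These satisfy $\Theta_{\xi_i}=0$, so they are bounded on $L'$. Up to a bounded power of $p$, the lattice $\Sigma_n$ is the set of $x \in p^{-n} \Lambda_K$ such that $\xi_i(x) \in \OO_{\Cp}$ for all $i$.

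The second inclusion now follows from lemma \ref{upper}. The congruence follows from prop \ref{compar}, because $\xi_i(\ell(y)) = p^m \xi_i(y^{1/p^m})/y^{1/p^m}$ has valuation at least $m-c$.

Let $F = L_n(\mu_{p^m})$. The $\vartheta(e)$ span $\EE_0$, and $\ell(y) \in p^{-2} \Lambda_F$. The congruence gives $\Sigma_n \subset p^{-c} \Lambda_F + p^{m-c} \Sigma_n$. By Nakayama's lemma, the first inclusion holds if $m \geq m_0$, for some constant $m_0$. By \eqref{trdiff}, the length of $\Lambda_{L_n(\mu_{p^{m_0}})}/\Lambda_{L_n}$ is at most $m_0+1$, so that it holds for all $m$.
\end{proof}

\begin{coro}
\label{traces}
If $m' \geq m \geq 0$, there exists $\alpha \in L(\mu_{p^{m'}})$ with $v(\alpha) \geq -c$, whose trace to $L(\mu_{p^m})$ is $1$. There exists a nonzero $\beta \in \hat{L}'$ such that $\chi(g) g(\beta) = \beta$ for all $g \in G_L$.
\end{coro}

\begin{proof}
By theorem \ref{lattice}, the different of $L_n(\mu_{p^{m'}})/L_n(\mu_{p^m})$ is bounded for $n \geq m'$. Taking $n \gg 0$ in \eqref{trdiff} gives $\alpha$.

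The element $\beta$ is constructed by the usual method of Tate and Sen. Fix $m > c$, and start from $\beta=1$ and $a=m$. Suppose that $\chi(g) g(\beta) \equiv \beta \bmod{p^a}$ on $G_{L(\mu_{p^m})}$. Choose $m'$ such that this holds modulo $p^{a+c+1}$ on $G_{L(\mu_{p^{m'}})}$, and replace $\beta$ with $\sum_\sigma \chi(\sigma) \sigma(\alpha \beta)$, where $\sigma$ runs through coset representatives. This does not change $\beta$ modulo $p^{a-c}$, and the congruence now holds modulo $p^{a+1}$. The limit is a solution over $L(\mu_{p^m})$, and Hilbert 90 gives one over $L$.
\end{proof}

By coro \ref{equiv}, the elements $\beta \vartheta(e)$ are fixed by $G_L$. Hence $\EE_0$ and $\EE_1$ have bases that are fixed by $G_L$. This gives the dimensions in theorem B.

\begin{coro}
\label{invar}
We have $\EE^{G_L} = \EE_0^{G_L}$ and $\OO_L \subset p^{-c} A_K + \EE^{G_L}$.
\end{coro}

\begin{proof}
Take $w = \sum_j w_j u_j \in \EE^{G_L}$ with $w_j \in \OO_{\Cp}$. By \eqref{galell}, we have $w_1,\dots,w_d \in \hat{L}$ and $\sum_{j \geq 1} w_j \kappa_j(g) = w_0 - \chi(g) g(w_0)$ for $g \in G_L$. Choose $w'_j \in \OO_L$ congruent to $w_j$ modulo $p^m$. By compactness, $\sum_{j \geq 1} w'_j \kappa_j$ is congruent to a coboundary modulo $p^m$ over some $F = L_n(\mu_{p^m})$. Prop \ref{htinj} gives $w \in p^{m-4} \Lambda_F \subset \EE_0 + p^{m-c} \Lambda_K$. As $m$ is arbitrary, $w \in \EE_0$.

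If $x \in \OO_L$, then by theorem \ref{lattice} there is $w \in \EE_0$ such that $x - w \in p^{-c} A_K$. We have $gw-w \in p^{-c} \Lambda_K$ for $g \in G_L$. Apply Ax-Sen-Tate to the coordinates of $w$ in an invariant basis of $\EE_0$. This shows that $w \in \EE^{G_L} + p^{-c} \Lambda_K$.
\end{proof}

\section{Logarithmic forms}
\label{logsec}

Let $\{F_n\}_{n \geq 1}$ be finite extensions of $K$ such that $\mu_{p^{m_n}} \subset F_n$, with $m_n \to +\infty$. Let $\UU$ be a nonprincipal ultrafilter on the positive integers. Let $\KK$ be the ring of bounded sequences in $\prod_n F_n$, modulo those that tend to $0$ along $\UU$. This is a complete valued field. Let $\frm$ be the maximal ideal of $\OO_{\KK}$, let $\kk$ be the residue field, and let $\OO^+$ be the image of $\prod_n \OO_{F_n}$. We have $\KK = \OO^+[1/p]$, and $\OO_{\KK}$ is obtained from $\OO^+$ by inverting the elements of valuation $0$.

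Choose a chart $t_{0,n},\dots,t_{d,n}$ of each $F_n$. These define $t_0,\dots,t_d \in \OO^+$. We have $\Lambda_0 \subset p^{m_n-1} \Lambda_{F_n}$. By lemma \ref{coord}, the $\ell(t_{j,n})$ are therefore a basis of $\Lambda_{F_n}$ once $m_n \geq 2$, and the formula
\begin{equation}
\label{defdelta}
x - \tilde{x} \equiv \sum_j \delta_j(x) \ell(t_{j,n}) \bmod{p^{m_n-1} \Lambda_{F_n}}
\end{equation}
defines derivations $\delta_j : \OO_{F_n} \to \OO_{F_n}/p^{m_n-1}$. In the limit, we get derivations $\delta_0,\dots,\delta_d$ of $\KK$ that preserve $\OO^+$, with $\delta_j(t_j) = t_j$ and $\delta_j(t_i)=0$ if $i \neq j$.

The expansion \eqref{expand} holds in $\OO^+$, so a bounded derivation of $\KK$ that kills the $t_j$ is zero. In particular, the $\delta_j$ commute. Let $\KK_0$ be their common kernel. Let $\Omega = \oplus_j \KK \dlog t_j$ with the sup norm, and let $df = \sum_j \delta_j(f) \dlog t_j$.

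\begin{lemm}
\label{proj}
The $t_j$ are a $p$-basis of $\kk$. If $q$ is a power of $p$, there is a $\KK_0$-linear map $\Pi_q : \KK \to \KK$ that preserves $\OO_{\KK}$ and $\frm$, and has the following properties.
\begin{enumerate}
\item We have $\Pi_q(\delta_j(\OO_{\KK})) \subset q \OO_{\KK}$ for all $j$.
\item The map that $\Pi_q$ induces on $\kk = \oplus_{0 \leq a_j < q} \, \kk^q t^a$ is the projection onto $\kk^q$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $T_j = 1+X_j$, and let $\tau : \KK \to \KK [\![ X_0,\dots,X_d ]\!]$ be the ring homomorphism $\tau = \sum_a X^a \prod_j \binom{\delta_j}{a_j}$. We have $\tau(t_j) = t_j T_j$ and $\tau \circ \delta_j = T_j \partial_{T_j} \circ \tau$.

Modulo a fixed power of $(X_0,\dots,X_d)$, the map $\tau$ is bounded. Hence if $N \gg 0$ and $x \in \OO^+$, then $\tau(p^N x)$ is integral, and so is $\tau(x^{p^N})$ by the binomial formula. By \eqref{expand}, we get $\tau(\OO^+) \subset \OO^+ [\![ X ]\!]$. It follows that $\tau(\OO_{\KK}) \subset \OO_{\KK} [\![ X ]\!]$. Since $\frm$ is the radical of $(p)$, the map $\tau$ induces $\kk \to \kk [\![ X ]\!]$. The $\delta_j$ therefore act on $\kk$, and together with \eqref{expand} this shows that the $t_j$ are a $p$-basis.

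Let $\Pi_q(x)$ be the coefficient of $T^0$ in the image of $\tau(x)$ in $\OO_{\KK} [T]/(T_0^q-1,\dots,T_d^q-1)$. Property (1) follows from the formula for $\tau \circ \delta_j$. Property (2) holds because the map $\kk \to \kk [X]/(X_0^q,\dots,X_d^q)$ is the identity on $\kk^q$ and sends $t^a$ to $t^a T^a$.
\end{proof}

Let $\overline{\Omega}$ be the quotient of $\Omega$ by the closure of $d \KK$. It is a Banach space over $\KK_0$.

\begin{theo}
\label{rational}
If $y_1,\dots,y_r \in \OO_{\KK}^\times$, then the kernel of the map $\KK_0^r \to \overline{\Omega}$ given by $(c_i) \mapsto \sum_i c_i \dlog y_i$ is defined over $\Qp$.
\end{theo}

\begin{proof}
The map $\dlog : \OO_{\KK}^\times \to \overline{\Omega}$ is bounded. It kills $1+\frm$, on which the logarithm converges. It therefore induces a $\Zp$-linear map on $U = \varprojlim_i \kk^\times/(\kk^\times)^{p^i}$, and it is enough to show that $\KK_0 \otimes_{\Zp} U \to \overline{\Omega}$ is injective.

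The module $U$ is torsion free and separated. Every finite dimensional subspace of $U[1/p]$ thus has a basis consisting of elements of $U$ that are independent modulo $p$. We are reduced to the following statement. If the $y_i$ are independent in $\kk^\times/(\kk^\times)^p$, and if $c_i \in \KK_0$ with $\min_i v(c_i)=0$, then $\sum_i c_i \dlog y_i$ is not congruent modulo $\frm$ to any $df$ with $f \in \KK$.

Suppose that it is, and let $\lambda_{ij} \in \kk$ be the reduction of $\delta_j(y_i)/y_i$. The Cartier operator of $\kk$ sends a closed form $\sum_j f_j \dlog t_j$ to $\sum_j \Pi_p(f_j)^{1/p} \dlog t_j$, and it fixes logarithmic forms. Hence $\Pi_p(\lambda_{ij}) = \lambda_{ij}^p$, and by induction $\Pi_q(\lambda_{ij}) = \lambda_{ij}^q$. If $q \gg 0$, then $\Pi_q(\delta_j f) \in \frm$ by lemma \ref{proj}. We get $\sum_i \overline{c}_i \lambda_{ij}^q = 0$ for all $j$ and all $q \gg 0$.

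Let $\lambda_i = \sum_j \lambda_{ij} Z_j \in \kk(Z_0,\dots,Z_d)$, so that $\sum_i \overline{c}_i \lambda_i^q = 0$ for $q \gg 0$. The kernel of $\dlog$ on $\kk^\times$ is $(\kk^\times)^p$, so the $\lambda_i$ are linearly independent over $\mathbf{F}_p$. Their Moore determinant is therefore nonzero, and all the $\overline{c}_i$ vanish. This is a contradiction.
\end{proof}

\section{The closure of $L$ in $\BB_2$}
\label{closec}

The space $\NN$ is a closed $L$-subspace of $\EE^{G_L}$, hence an $\hat{L}$-subspace. Together with coro \ref{invar}, the next two propositions give theorem B.

\begin{prop}
\label{lower}
We have $\EE_1^{G_L} \subset \NN$.
\end{prop}

\begin{proof}
By coro \ref{traces}, there exist $\alpha_m \in L(\mu_{p^{2m}})$ with $v(\alpha_m) \geq -c$, whose trace to $L$ is $1$. Choose a nondecreasing sequence $m_n \leq n/2$ that tends to $+\infty$ so slowly that $p^n \alpha_{m_n} \to 0$ in $\BB_2$. We apply \S \ref{logsec} to $F_n = L_n(\mu_{p^{2m_n}})$. The field $\KK$ then contains $\hat{L}'$, and the lattices $p^n \Lambda_{F_n}$ are uniformly bounded.

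Let $e_1,\dots,e_{h^2}$ be the coordinate forms on $\Mat_h(\Zp)$. Take Kummer elements of type $(e_i,n,m_n)$. Multiplying them by suitable $p^{m_n}$-th powers in $F_n$, we get $y_{i,n} \in F_n$ with $0 \leq v(y_{i,n}) \leq 2 p^{-m_n}$. These define $y_i \in \OO_{\KK}^\times$, and by theorem \ref{lattice},
\begin{equation}
\label{yin}
\ell(y_{i,n}) \equiv p^{-n} \vartheta(e_i) \bmod{p^{m_n-c} \Lambda_{F_n}}.
\end{equation}
Number the $e_i$ so that $\vartheta(e_1),\dots,\vartheta(e_r)$ is a basis of $\EE_0$, and write $\vartheta(e_i) = \sum_{j \leq r} a_{ij} \vartheta(e_j)$. We have $a_{ij} \in \hat{L}'$ by coro \ref{equiv}. By \eqref{defdelta} and \eqref{yin},
\begin{equation}
\label{linrel}
\dlog y_i = \sum_{j \leq r} a_{ij} \dlog y_j.
\end{equation}

We claim that $a_{ij} \in \KK_0$. Suppose first that $da = \sum_{j \leq r} b_j \dlog y_j$, with $a \in \OO_{\hat{L}'}$ and $b_j = (b_{j,n}) \in \KK$. Choose $a_n \in \OO_{F_n}$ that converge to $a$. Since the $p^n \Lambda_{F_n}$ are bounded, we have $p^n(a_n - \tilde{a}_n) \to 0$ in $\EE$. By \eqref{yin}, $\sum_j b_{j,n} \vartheta(e_j) \to 0$ along $\UU$, so that all the $b_j$ are zero. Hence $\dlog y_1,\dots,\dlog y_r$ are linearly independent, and their span meets $d(\hat{L}')$ only in $0$. On the other hand, the exterior derivative of \eqref{linrel} is $\sum_{j \leq r} d a_{ij} \wedge \dlog y_j = 0$, which forces each $d a_{ij}$ to lie in this span. This proves the claim.

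By theorem \ref{rational}, the kernel of the map $e_i \mapsto \dlog y_i \in \overline{\Omega}$ is $\KK_0 \otimes \Phi$, for some $\Qp$-subspace $\Phi$ of the dual of $\Mat_h(\Qp)$. This kernel contains the forms $e_i - \sum_j a_{ij} e_j$, which cut out $\frs$. Hence $\Phi^\perp \subset \frs \cap \Mat_h(\Qp) = \frh$, so that $\Phi$ contains every rational form $e$ that vanishes on $\frh$. It remains to show that $\beta \vartheta(e) \in \NN$ for such an $e$.

Take $M \geq 0$. Since $e \in \Phi$, there is $f = (f_n) \in \KK$ such that $df$ is congruent modulo $p^{M+1}$ to the combination of the $\dlog y_i$ that corresponds to $e$. Lift the $f_n$ to a bounded sequence $\tilde{f}_n$ of $\Ainf[1/p]$. For $\UU$-almost all $n$, we have $f_n - \tilde{f}_n \equiv p^{-n} \vartheta(e) \bmod{p^M \Lambda_{F_n}}$, so that
\[ p^n f_n \in p^n \tilde{f}_n + \vartheta(e) + p^{M-c} \Lambda_K. \]
Choose $\beta' \in L'$ congruent to $\beta$ modulo $p^M$. We have $\alpha_{m_n} \beta' p^n \tilde{f}_n \to 0$ in $\BB_2$. For a suitable $n$, the element $x = \alpha_{m_n} \beta' p^n f_n$ therefore lies in $L(\mu_{p^{2m_n}})$ and is congruent to $\alpha_{m_n} \beta \vartheta(e)$ modulo $p^{M-c} A_K$. Since $\beta \vartheta(e)$ is fixed by $G_L$, the trace of $x$ to $L$ is congruent to $\beta \vartheta(e)$ modulo $p^{M-c} A_K$. As $M$ is arbitrary, we are done.
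\end{proof}

\begin{prop}
\label{obstr}
We have $\NN \subset \EE_1$.
\end{prop}

\begin{proof}
Take $w \in \NN$, and $x_i \in L$ such that $x_i \to w$ in $\BB_2$. In particular, $x_i \to 0$ for $v$. If $H$ is a closed subgroup of $G$, let $R_H : L \to L^H$ be the normalized trace, which sends an element to the average of its $H$-orbit. By lemma \ref{struct}, there are three cases.

\emph{Case 1: $\frh = \fra$.} If $N \gg 0$, then $H = \exp(p^N (\fra \cap \Mat_h(\Zp)))$ is a closed normal subgroup of $G$, isomorphic to $\Zp^a$ with $a = \dim \fra$. The space $\EE_1$ is stable under $G_K$ and contains $u_0$, so it is cut out by finitely many derivations $\xi : K \to K$. The corresponding $\Theta_\xi$ span $\Cp \otimes \fra$. By prop \ref{bounded} applied to $L^H/K$, these derivations are bounded on $L^H$.

Choose $a$ of them whose $\Theta_\xi$ are independent. The resulting map $\EE \to \Cp^a$ is surjective on $\EE_0$. By theorem \ref{lattice}, the image of $\Lambda_{L_n}$ contains $p^{c-n} \OO_{\Cp}^a$, while the image of $\Lambda_{L_n^H}$ is contained in $p^{-c} \OO_{\Cp}^a$. Hence $v(\frD_{L_n/L_n^H}) \geq an-c$. The degree $[L_n:L_n^H]$ divides $p^{an}$, so $R_H$ is bounded by \eqref{trdiff}, and extends to $\hat{L}$.

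Each of our derivations $\xi$ commutes with $R_H$ on $L$, and is bounded on $L^H$. Hence $R_H(\xi(w)) = \lim_i \xi(R_H(x_i)) = 0$. The same holds for every multiple of $w$ by an element of $\hat{L}$. Since $R_H(1)=1$, we get $\xi(w)=0$, and $w \in \EE_1$.

\emph{Case 2: $\Cp \otimes \frh = \frs$ and $\dim \frs \geq 2$.} We have to show that $w=0$. If $X \in \frs$, the coefficient of $\Theta_0$ in $X$ is the scalar by which $\operatorname{ad} X$ acts on $\frs' = \Cp \otimes \fra \neq 0$. It is therefore rational if $X \in \frh$. Replacing $\rho$ with $\rho \oplus \chi$ thus keeps us in case 2, and can only enlarge $\NN$. We can assume that $L=L'$.

The inertia subgroup has Lie algebra $\frh$, so its image in $\Gal(L_n/K)$ has order at most $p^{n \dim \frs + c}$. By theorem \ref{lattice}, $v(\frD_{L_n/K}) \geq n \dim \frs - c$. If $H$ is a closed subgroup of the inertia subgroup, then \eqref{trdiff} and the transitivity of the different give $v(\frD_{L_n/L_n^H}) \geq v([L_n:L_n^H]) - c$. The maps $R_H$ are therefore bounded, uniformly in $H$.

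Take $X \in \frh \setminus \fra$ and $N \gg 0$. Let $\gamma = \exp(p^N X)$ and $\lambda = \chi(\gamma)$, so that $\lambda \neq 1$. Let $R_j$ be the normalized trace for the closed subgroup generated by $\gamma^{p^j}$. We argue as in \cite{T67}. If $x \in L$, then $R_{j+1} x - R_j x \in p^{-1} \ZZ[\gamma] R_{j+1} (\gamma-1)x$, and summing over $j$ gives
\[ v(x - R_0 x) \geq v((\gamma-1)x) - c, \]
where $c$ does not depend on $N$. If $N$ is so large that $v(\lambda-1) > c$, then $\gamma - \lambda$ has a bounded inverse on $\ker R_0$, and hence on $L$.

Write $x_i = (\gamma-\lambda) x'_i$, so that $x'_i \to 0$ for $v$. By coro \ref{invar}, there exist $w_i \in \EE^{G_L}$ such that $x'_i - w_i \to 0$ in $\BB_2$. Hence $w = \lim_i (\gamma-\lambda) w_i$. Let $\psi : \EE^{G_L} \to \hat{L}$ be the linear form given by $\psi(\vartheta(e)) = e(X)$. Coro \ref{equiv} gives $\psi \circ \gamma = \lambda \gamma \circ \psi$, so that $R_0 \circ \psi \circ (\gamma-\lambda) = 0$ and $R_0(\psi(w))=0$. As in case 1, this implies that $\psi(w)=0$. The elements of $\frh \setminus \fra$ span $\frs$, so $w=0$.

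\emph{Case 3: $\Cp \otimes \frh = \frs$ and $\dim \frs = 1$.} Here $\EE_0 = \Cp u_0$, and the inertia subgroup has dimension $1$. Let $K'$ be the completion of the field generated over the maximal unramified extension of $K$ by the systems of roots $s_1^\flat,\dots,s_d^\flat$. Its residue field is algebraically closed, and $\Gal(LK'/K')$ has dimension at most $1$. The map from $\BB_2$ to the ring $\BB_2$ of $K'$ is continuous, and it is injective on $\Cp u_0$. In the latter ring, $\theta$ is injective on the closure of $LK'$. This is clear if $LK'/K'$ is finite, and otherwise it is part of theorem C of \cite{B23}. Hence $w=0$.
\end{proof}

\begin{proof}[Proof of theorem A]
By theorem B, condition (3) holds if and only if $\NN = \EE^{G_L}$. This is implied by (1). Conversely, assume that $\NN = \EE^{G_L}$, and take $b \in \BB_2^{G_L}$. Write $\theta(b) = \sum_{i \gg -\infty} p^i x_i$ with $x_i \in \OO_L$. By coro \ref{invar}, there exist $w_i \in \EE^{G_L}$ such that $b' = \sum_i p^i (x_i-w_i)$ converges in $\BB_2$. Both $b'$ and $b-b' \in \EE^{G_L}$ lie in the closure of $L$. This proves (1).

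We now view $\Omega_{\OO_L/\OO_K}$ inside $\EE/\Lambda_K$. The class of $w \in \EE$ lies in $d(\OO_L)$ if and only if $w \in L + A_K$. Hence $\NN = \EE^{G_L}$ if and only if the image $\Delta$ of $\EE^{G_L}$ is contained in $d(\OO_L)$. By coro \ref{invar}, we have $p^c \Omega_{\OO_L/\OO_K} \subset \Delta$. By theorem \ref{lattice}, each element of $\Delta$ lies in $(\OO_{\Cp} \otimes \Omega_{\OO_{L_n}/\OO_K})^{G_L}$ for some $n$. Writing $\Omega_{\OO_{L_n}/\OO_K}$ as a direct sum of cyclic modules and using Ax-Sen-Tate, we get $p^2 \Delta \subset \Omega_{\OO_L/\OO_K}$. Since $\Delta$ is divisible, the inclusion $\Delta \subset d(\OO_L)$ is equivalent to (2).
\end{proof}

\begin{proof}[Proof of theorem C]
Let $\rho$ be the direct sum of $\chi$ and of the representations $\left( \begin{smallmatrix} \chi & \kappa_{y_i} \\ 0 & 1 \end{smallmatrix} \right)$. As Kummer elements for the nonconstant entries, we can take $\zeta_{p^n}$ and the $y_i^{1/p^n}$. By prop \ref{compar}, $\vartheta$ sends these entries to $u_0$ and the $\ell(y_i)$, and the other entries to $0$. The only entries of $\Theta_\xi$ that can be nonzero are therefore the $\xi(y_i)/y_i$. Hence $\fra \neq 0$ if and only if there is a derivation $\xi$ as in the statement. The result follows from lemma \ref{struct} and theorem A.
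\end{proof}

\end{document}
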